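\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathscr{S}_n}
\newcommand{\x}{\mathbf{x}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{Z}_{\geq 0}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\twinv}{twinv}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\sgn}{sgn}
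\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title[Sharp shape changing identities]{Sharp shape changing identities for permuted-basement Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dantas e Moura and Mandelshtam gave two identities for exchanging adjacent columns in a permuted-basement Macdonald polynomial $E_\alpha^\sigma(\x;q,t)$. We extend both to arbitrary permutations of the columns. This expands $E_\alpha^\sigma$ in the polynomials of any rearranged shape $\beta$, and gives a basis for the linear relations among those polynomials. For every fixed $0<q,t<1$, we prove that a nonnegative expansion exists if and only if $\alpha\geq\beta$ in the weak order. At $t=0$ we answer their question on the straightening coefficients: each is zero or a single power of $q$, and an explicit rule gives both the nonzero terms and their exponents. We also prove the converses of the two identities, by classifying all linear relations with at most three terms.
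\end{abstract}

\maketitle

\section{Introduction}

Haglund, Haiman and Loehr \cite{HHL08} expressed the \emph{nonsymmetric Macdonald polynomials} as sums over fillings of a diagram that stands on a fixed bottom row. Allowing this row to be any permutation $\sigma\in\Sn$ gives the \emph{permuted-basement Macdonald polynomials} $E_\alpha^\sigma(\x;q,t)$ of Ferreira \cite{Fer11}. Here $\x=x_1,\dots,x_n$, and $\alpha\in\NN^n$ lists the heights of the columns. Our conventions are those of Dantas e Moura and Mandelshtam. Building on \cite{Ale19,AS19,DM25}, they prove in \cite[Theorems 1.1 and 1.3]{DM26} that
\begin{align}
E_\alpha^\sigma&=E_\alpha^{\sigma s_i} &&\text{if }\alpha_i=\alpha_{i+1},\label{eq:two}\\
E_\alpha^\sigma&=E_{s_i\alpha}^{\sigma s_i}+c_{i,\alpha,\sigma}(q,t)\,E_{s_i\alpha}^{\sigma}&&\text{if }\alpha_i>\alpha_{i+1},\label{eq:three}
\end{align}
with the coefficient recalled in \eqref{eq:DMc}. In this paper we remove the hypotheses of adjacency and order, determine exactly when a change of shape is positive, evaluate the coefficients at $t=0$, and prove converses to \eqref{eq:two} and \eqref{eq:three}.

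Fix a weakly increasing composition $\lambda$. Unless stated otherwise, $\alpha$ and $\beta$ are rearrangements of $\lambda$. Number the columns of $\alpha$ from shortest to tallest, breaking ties from right to left. The number $\rho_\alpha(i)$ given to column $i$ is its \emph{rank}. Thus $\rho_\alpha\in\Sn$, and the basement $w\rho_\alpha$ has the entry $w_a$ under the column of rank $a$. For $\rho\in\Sn$, put
\[
\Inv(\rho)=\{(a,b): a<b\text{ and $b$ precedes $a$ in the word }\rho\}.
\]
A pair $a<b$ is a \emph{tie} if $\lambda_a=\lambda_b$. We call $\rho$ \emph{admissible} if $\Inv(\rho)$ contains every tie, or equivalently if $\rho=\rho_\alpha$ for some $\alpha$.

Intervals in $[n]=\{1,\dots,n\}$ are cyclic: for $c\ne d$ we set $[c,d)=\{c,c+1,\dots,d-1\}$ modulo $n$, and similarly for $(c,d)$ and $(c,d]$. Let $s_{ab}$ be the transposition of $a$ and $b$, and let $\chi(P)\in\{0,1\}$ be the truth value of $P$. For $a<b$ and $w\in\Sn$, define
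\begin{gather*}
z_{ab}=q^{\lambda_b-\lambda_a}t^{b-a},\qquad
\cyc_{ab}(w)=|\{k: a<k<b,\ w_k\in(w_a,w_b)\}|,\\
c_{ab}(w)=q^{(\lambda_b-\lambda_a)\chi(w_a>w_b)}\,t^{\cyc_{ab}(w)}\,\frac{1-t}{1-z_{ab}},\qquad
\Delta_{ab}=\frac{(1-tz_{ab})(1-z_{ab}/t)}{(1-z_{ab})^2}.
\end{gather*}
A \emph{sorting} from $\rho$ to $\rho'$ is a shortest sequence of swaps of adjacent letters that turns $\rho$ into $\rho'$. Its \emph{labels} are the pairs swapped, in order. They run once through the symmetric difference of $\Inv(\rho)$ and $\Inv(\rho')$.

\begin{theorem}\label{thm:all}
Let $\beta$ be a rearrangement of $\lambda$, and let $\rho,w\in\Sn$ be arbitrary. Let $\gamma_1,\dots,\gamma_m$ be the labels of a sorting from $\rho$ to $\rho_\beta$. Put $\epsilon_j=1$ if $\gamma_j\in\Inv(\rho)$, and $\epsilon_j=-1$ otherwise. Then
\begin{equation}\label{eq:all}
\Big(\prod_{j:\,\epsilon_j=-1}\Delta_{\gamma_j}\Big)\,
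E^{w\rho}_{(\lambda_{\rho_1},\dots,\lambda_{\rho_n})}
=\sum_{J\subseteq[m]}\Big(\prod_{j\in J}\epsilon_j\,c_{\gamma_j}(w^{j-1})\Big)E_\beta^{w^m\rho_\beta},
\end{equation}
where $w^0=w$, and $w^j$ is $w^{j-1}s_{\gamma_j}$ for $j\in J$ and $w^{j-1}$ for $j\notin J$. The product on the left is nonzero exactly when $\rho$ is admissible.

Moreover, fix $\sigma\in\Sn$. The identities \eqref{eq:all} with $\rho$ inadmissible and $w\rho=\sigma$ form a basis of the space of linear relations among the $n!$ polynomials $E_\beta^\theta$.
\end{theorem}

\begin{remark}
The case $m=1$ contains both \eqref{eq:two} and \eqref{eq:three}. The case in which all signs are positive is the straightening rule of \cite[Proposition 5.2]{DM26}. The proof is an iteration of a familiar kind, as in Yang--Baxter bases \cite{LLT97} and alcove walks \cite{RY11}; the step-by-step recursion of Guo and Ram \cite{GR22} has the same form as \eqref{eq:three}. Our main contributions are the next three theorems.
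\end{remark}

Write $\alpha\geq\beta$ (\emph{weak order}) if $\beta$ can be obtained from $\alpha$ by repeatedly exchanging a part with a smaller part immediately to its right. Write $\alpha\succeq\beta$ (\emph{Bruhat order}) if the smaller part may be anywhere to its right. When parts repeat, an expansion in shape $\beta$ is not unique, so signs in \eqref{eq:all} do not rule out a positive expansion.

\begin{theorem}\label{thm:positive}
Fix real numbers $0\leq q\leq1$ and $0<t<1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\alpha\geq\beta$ in the weak order.
\item[(ii)] For every $\sigma$, the polynomial $E_\alpha^\sigma$ is a nonnegative linear combination of $\{E_\beta^\theta\}_{\theta\in\Sn}$.
\end{enumerate}
If $q>0$, they are also equivalent to the existence of such a combination for a single $\sigma$.
\end{theorem}

\begin{remark}
In \cite[Corollary 5.3]{DM26}, positivity at $t=0$ is stated for the Bruhat order. The argument there applies to the weak order, and Example~\ref{ex:counter} shows that the Bruhat version is false.
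\end{remark}

To describe the coefficients at $t=0$, let $w,v\in\Sn$. For $(k,j)\in[n-1]\times[n]$, set
\begin{gather*}
h_{w,v}(k,j)=|\{a\leq k: w_a\leq j\}|-|\{a\leq k: v_a\leq j\}|,\\
H_{w,v}(k,j)=h_{w,v}(k,j)-\min_{j'\in[n]}h_{w,v}(k,j').
\end{gather*}
From this array we read off
\begin{align*}
A(w,v)&=\{(a,b): a<b,\ H_{w,v}>0\text{ on }[a,b)\times[w_a,w_b)\},\\
B(w,v)&=\{(a,b): a<b,\ H_{w,v}>0\text{ on }[a,b)\times[v_b,v_a)\},\\
D(w,v)&=\textstyle\sum_{k=1}^{n-1}(\lambda_{k+1}-\lambda_k)\,H_{w,v}(k,n).
\end{align*}

\begin{theorem}\label{thm:zero}
If $\alpha\geq\beta$, then for every $w\in\Sn$,
\begin{equation}\label{eq:zero}
E_\alpha^{w\rho_\alpha}(\x;q,0)=
\sum_{\substack{v\in\Sn:\ A(w,v)\subseteq\Inv(\rho_\alpha)\\ B(w,v)\cap\Inv(\rho_\beta)=\varnothing}}
q^{D(w,v)}\,E_\beta^{v\rho_\beta}(\x;q,0),
\end{equation}
and the polynomials in the sum are linearly independent over $\QQ(q)$.

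Furthermore, let $\alpha,\beta$ be any rearrangements of $\lambda$. In every expansion
$E_\alpha^{w\rho_\alpha}(\x;q,0)=\sum_v d_v(q)E_\beta^{v\rho_\beta}(\x;q,0)$ with $d_v\in\NN[q]$, each $d_v$ is $0$ or $q^{D(w,v)}$.
\end{theorem}

\begin{remark}
This answers \cite[Question 5.4]{DM26}. It is known that setting $t=0$ leads to paths in the quantum Bruhat graph \cite{Len12,OS18,FM17}, and our proof uses the uniqueness of increasing paths due to Brenti, Fomin and Postnikov \cite{BFP99}. The rows of $h_{w,v}$ are the lattice paths with which Gao, Gao and Gao \cite{GGG23} describe shortest paths in that graph, and $D(w,v)$ is a specialization of their minimal weight. What we add is the rule by $A$ and $B$, which selects the terms without reference to paths or reduced words. For $\beta=\lambda$, formula \eqref{eq:zero} is an expansion in ASEP polynomials, whose expansions in Demazure atoms are given in \cite{MNS26}.
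\end{remark}

In the last theorem, the compositions are arbitrary and scalars lie in $\QQ(q,t)$.

\begin{theorem}\label{thm:short}\leavevmode
\begin{enumerate}
\item[(a)] $E_\alpha^\sigma$ and $E_\beta^\tau$ are proportional if and only if $\alpha=\beta$ and $\sigma^{-1}\tau\in\langle s_i:\alpha_i=\alpha_{i+1}\rangle$. In that case they are equal.
\item[(b)] Three distinct permuted-basement Macdonald polynomials are linearly dependent if and only if, for some $\alpha,\sigma,i$ with $\alpha_i\neq\alpha_{i+1}$, they are among
\[
E_\alpha^\sigma,\qquad E_\alpha^{\sigma s_i},\qquad E_{s_i\alpha}^{\sigma},\qquad E_{s_i\alpha}^{\sigma s_i}.
\]
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} recalls the definitions and rewrites \eqref{eq:three} in terms of ranks. Theorems~\ref{thm:all} and~\ref{thm:short} are proved in Section~\ref{sec:columns}, Theorem~\ref{thm:positive} in Section~\ref{sec:positive}, and Theorem~\ref{thm:zero} in Section~\ref{sec:zero}. At $t=0$, positivity can extend beyond the weak order. We end by finding its exact range when the parts are distinct or take two values; we do not settle that range for other compositions.

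\section{Preliminaries}\label{sec:prelim}

Permutations act on compositions by $(\pi\cdot\alpha)_i=\alpha_{\pi^{-1}(i)}$, so $\rho_\alpha\cdot\alpha=\lambda$. We write $\ell$ for the number of inversions, $w_0=[n,\dots,1]$, and $\rev(\rho)=\rho w_0$ for the reversed word.

\subsection{Fillings and ASEP polynomials}

The diagram of $\alpha$ has boxes $(i,r)$ for $1\le r\le\alpha_i$, standing on basement boxes $(i,0)$. A \emph{non-attacking filling} $T$ with basement $\sigma$ assigns an element of $[n]$ to each box so that $T(i,0)=\sigma_i$, no row has a repeated entry, and $T(i,r)\neq T(j,r-1)$ for $j<i$.

For $u=(i,r)$ with $r\geq1$, let $d(u)=(i,r-1)$ and $\leg(u)=\alpha_i-r$. The arm of $u$ consists of the boxes $(j,r-1)$ with $j<i$ and $\alpha_j<\alpha_i$, and the boxes $(j,r)$ with $j>i$ and $\alpha_j\leq\alpha_i$. Its size is $\arm(u)$. Let $\maj(T)$ be the sum of $\leg(u)+1$ over all $u$ with $T(u)>T(d(u))$. Let $\coinv(T)$ count the pairs $(u,u')$, with $u'$ in the arm of $u$, for which $T(u),T(u'),T(d(u))$ are distinct and cyclically increasing. Then \cite{Fer11}
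\begin{equation}\label{eq:fillings}
E_\alpha^\sigma=\sum_T\x^Tq^{\maj(T)}t^{\coinv(T)}\prod_{T(u)\neq T(d(u))}\frac{1-t}{1-q^{\leg(u)+1}t^{\arm(u)+1}},
\end{equation}
where $T$ runs over non-attacking fillings and $\x^T$ records the entries above the basement. The filling with constant columns contributes $\x^{\sigma\cdot\alpha}$. We call $\sigma\cdot\alpha$ the \emph{type} of $E_\alpha^\sigma$.

By \eqref{eq:two}, the polynomial $E_\lambda^\theta$ depends only on its type $\mu$. It is the \emph{ASEP polynomial} $F_\mu$ \cite{CMW22}. We need two standard facts.

\begin{lemma}\label{lem:independent}
Polynomials $E_\alpha^\sigma$ of distinct types, with arbitrary shapes, are linearly independent over $\QQ(q,t)$. If $\mu,\nu$ are rearrangements of $\lambda$, then $[\x^\nu]F_\mu=\chi(\mu=\nu)$. Hence these $F_\mu$ remain independent at $t=0$, and at all real $0\le q\le 1$, $0\le t<1$.
\end{lemma}

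\begin{proof}
The first claim holds because $E_\alpha^\sigma(\x;q,1)=\x^{\sigma\cdot\alpha}$. For the second, let $T$ have shape $\lambda$ and $\x^T=\x^\nu$, and let $S_r$ be the set of entries in row $r$. Then
\[
\sum_{r,r'\geq1}|S_r\cap S_{r'}|=\sum_j\nu_j^2=\sum_j\lambda_j^2=\sum_{r,r'\geq1}\min(|S_r|,|S_{r'}|),
\]
so $[n]=S_0\supseteq S_1\supseteq\cdots$. Each $T(i,r)$ therefore equals $T(j,r-1)$ for some $j\geq i$. Row $r$ occupies a final segment of the columns, and reading it from right to left forces $j=i$. Thus $T$ has constant columns.
\end{proof}

\subsection{The weak order and the Bruhat order}

If $\alpha_i\ne\alpha_{i+1}$, then $\rho_{s_i\alpha}=\rho_\alpha s_i$. A sorting between admissible permutations swaps no tie. It follows that
\[
\alpha\geq\beta\iff\Inv(\rho_\alpha)\supseteq\Inv(\rho_\beta).
\]
The order $\preceq$ is the usual Bruhat order on the orbit $\Sn\cdot\lambda$, with minimum $\lambda$. Let $L(\alpha)=\{\eta:\eta\preceq\alpha\}$. The lifting property \cite[Sections 2.2 and 2.5]{BB05} gives
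\begin{equation}\label{eq:lifting}
L(\alpha)=L(s_i\alpha)\cup s_i\cdot L(s_i\alpha)\qquad\text{if }\alpha_i\geq\alpha_{i+1}.
\end{equation}

\subsection{The three-term identity in terms of ranks}

Let $\alpha_i>\alpha_{i+1}$. Let $u$ be the box $(i+1,\alpha_{i+1}+1)$ of the diagram of $s_i\alpha$, and put $z=q^{\leg(u)+1}t^{\arm(u)}$. By \cite[Theorem 1.3]{DM26}, the coefficient in \eqref{eq:three} is
\begin{equation}\label{eq:DMc}
c_{i,\alpha,\sigma}(q,t)=t^{\twinv(s_i\alpha,\sigma)-\twinv(\alpha,\sigma)}\,z^{\chi(\sigma_i<\sigma_{i+1})}\,\frac{1-t}{1-z},
\end{equation}
where $\twinv(\alpha,\sigma)$ counts the pairs $k<l$ with $\alpha_k\geq\alpha_l$ and $\sigma_k<\sigma_l$.

\begin{lemma}\label{lem:rank}
Let $\alpha_i>\alpha_{i+1}$, and put $\beta=s_i\alpha$, $b=\rho_\alpha(i)$ and $a=\rho_\alpha(i+1)$. Then
\[
E_\alpha^{w\rho_\alpha}=E_\beta^{w\rho_\beta}+c_{ab}(w)\,E_\beta^{ws_{ab}\rho_\beta}.
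\]
\end{lemma}

\begin{proof}
Let $\sigma=w\rho_\alpha$. Then $\sigma s_i=w\rho_\beta$, $\sigma=ws_{ab}\rho_\beta$ and $(\sigma_i,\sigma_{i+1})=(w_b,w_a)$. The arm of $u$ has one box in each column of rank $a,\dots,b-1$ and no other boxes, so $z=z_{ab}$.

For $k<l$, the condition $\alpha_k\geq\alpha_l$ is equivalent to $\rho_\alpha(k)>\rho_\alpha(l)$. Counting pairs gives
$2\twinv(\alpha,\sigma)=\ell(\sigma\rho_\alpha^{-1})+\ell(\rho_\alpha)-\ell(\sigma)$. Hence
\begin{equation}\label{eq:length}
\begin{aligned}
\twinv(\beta,\sigma)-\twinv(\alpha,\sigma)&=\tfrac12\big(\ell(ws_{ab})-\ell(w)-1\big)\\
&=\cyc_{ab}(w)-(b-a)\chi(w_a>w_b).
\end{aligned}
\end{equation}
For the last equality, let $g$ count the $k$ with $a<k<b$ and $w_k$ numerically between $w_a$ and $w_b$. If $w_a<w_b$, the length increases by $2g+1$ and $\cyc_{ab}(w)=g$. Otherwise it decreases by $2g+1$ and $\cyc_{ab}(w)=b-a-1-g$. Substituting in \eqref{eq:DMc} gives $c_{ab}(w)$.
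\end{proof}

\section{Permuting the columns}\label{sec:columns}

On the $\QQ(q,t)$-vector space with basis $\Sn$, define linear maps by
\[
Q_{ab}(w)=c_{ab}(w)\,ws_{ab},\qquad
G_\rho(w)=\begin{cases}E_\alpha^{w\rho}&\text{if }\rho=\rho_\alpha,\\0&\text{if $\rho$ is inadmissible.}\end{cases}
\]
Since $\cyc_{ab}(w)+\cyc_{ab}(ws_{ab})=b-a-1$, the operator $Q_{ab}^2$ is scalar, and
\begin{equation}\label{eq:inverse}
(1+Q_{ab})(1-Q_{ab})=1-\frac{(1-t)^2z_{ab}}{t(1-z_{ab})^2}=\Delta_{ab}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let the sorting be $\rho=\rho^0,\dots,\rho^m=\rho_\beta$. We claim that
\begin{equation}\label{eq:step}
G_{\rho^j}\circ(1+\epsilon_jQ_{\gamma_j})=
\begin{cases}G_{\rho^{j-1}}&\text{if }\epsilon_j=1,\\ \Delta_{\gamma_j}G_{\rho^{j-1}}&\text{if }\epsilon_j=-1.\end{cases}
\end{equation}
Suppose $\gamma_j$ is not a tie. Then $\rho^{j-1}$ and $\rho^j$ are both admissible or both inadmissible. In the first case \eqref{eq:step} follows from Lemma~\ref{lem:rank} and \eqref{eq:inverse}, and in the second both sides vanish.

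Suppose $\gamma_j$ is a tie. It belongs to $\Inv(\rho_\beta)$ and is swapped only once. So $\epsilon_j=-1$ and $\rho^{j-1}$ is inadmissible, and the right side vanishes. If $\rho^j$ is inadmissible, the left side vanishes too. Otherwise $\gamma_j$ consists of the ranks of two adjacent equal columns. Then $\gamma_j=(a,a+1)$ and $c_{\gamma_j}(w)=1$ for all $w$, so the left side vanishes by \eqref{eq:two}. This proves \eqref{eq:step}.

The right side of \eqref{eq:all} is
\[
G_{\rho_\beta}\big((1+\epsilon_mQ_{\gamma_m})\cdots(1+\epsilon_1Q_{\gamma_1})\,w\big)=\Big(\prod_{\epsilon_j=-1}\Delta_{\gamma_j}\Big)G_\rho(w).
\]
Now $\Delta_\gamma=0$ exactly when $\gamma$ is a tie of the form $(a,a+1)$. Such a tie is missing from $\Inv(\rho)$ exactly when $\rho$ is inadmissible. This proves \eqref{eq:all} and the claim about the product.

Finally, fix $\sigma$. For each $\rho$, take $w=\sigma\rho^{-1}$, and let $Y_\rho$ be the formal combination of basements on the right of \eqref{eq:all}. Write $\rho^j=\rho^{j-1}s_{i_j}$, so that $\pi=\rho^{-1}\rho_\beta=s_{i_1}\cdots s_{i_m}$ is reduced. The basement indexed by $J$ is $\sigma\prod_{j\notin J}s_{i_j}$. Thus $Y_\rho$ is $\sigma\pi$ plus a combination of terms $\sigma\pi'$ with $\ell(\pi')<\ell(\pi)$, and the $Y_\rho$ form a basis of $\QQ(q,t)\Sn$. The map $\theta\mapsto E_\beta^\theta$ kills $Y_\rho$ for inadmissible $\rho$. It sends the remaining $Y_{\rho_\alpha}$ to nonzero multiples of the $E_\alpha^\sigma$, which are independent by Lemma~\ref{lem:independent}. So the $Y_\rho$ with $\rho$ inadmissible form a basis of its kernel.
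\end{proof}

\begin{example}
Let $\beta=010$, so $\rho_\beta=231$, and take $\rho=w=123$. The labels are $(1,2)$ and $(1,3)$, both with negative sign. We obtain the replacement for \eqref{eq:two} when the equal columns are not adjacent:
\[
E_{010}^{231}-E_{010}^{132}=\frac{1-t}{1-qt^2}\big(tE_{010}^{213}-E_{010}^{123}\big).
\]
Both sides equal $\frac{1-t}{1-qt^2}(tx_1-x_2)$.
\end{example}

\subsection{Relations with at most three terms}

Let $\mu=\sigma\cdot\alpha$, and define
\[
O(\alpha,\sigma)=\{(c,d):\mu_c<\mu_d\text{ and $d$ precedes $c$ in }\sigma\}.
\]
Apply \eqref{eq:all} with $\rho=\rho_\alpha$ and $\beta=\lambda$. The labels are the elements of $\Inv(\rho_\alpha)$ other than ties, so every factor $c_\gamma$ vanishes at $t=1$. Keeping the terms with $|J|\leq1$ gives
\begin{equation}\label{eq:first}
E_\alpha^\sigma\equiv F_\mu+(1-t)\sum_{(c,d)\in O(\alpha,\sigma)}
\frac{q^{(\mu_d-\mu_c)\chi(c>d)}}{1-q^{\mu_d-\mu_c}}\,F_{s_{cd}\cdot\mu}\pmod{(1-t)^2}.
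\end{equation}
The congruence refers to the coefficients of the $F_\nu$, which are regular at $t=1$. The compositions $s_{cd}\cdot\mu$ with $\mu_c<\mu_d$ are distinct from one another and from $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:short}]
(a) Sufficiency is \eqref{eq:two}. Conversely, by \eqref{eq:first}, proportional polynomials have the same type $\mu$ and the same set $O$. A sorting from $\sigma$ to $\tau$ then swaps only letters $c,d$ with $\mu_c=\mu_d$. Since $\alpha_i=\mu_{\sigma_i}$ and $\beta_i=\mu_{\tau_i}$, we get $\alpha=\beta$, and each swap is an $s_i$ with $\alpha_i=\alpha_{i+1}$. This argument also shows that $\mu$ and $O$ determine the polynomial.

(b) By \eqref{eq:three}, applied to both basements, the four listed polynomials span a space of dimension at most two. This gives sufficiency.

Conversely, let $E_1,E_2,E_3$ be distinct, with types $\mu^k$ and sets $O_k$, and let $\sum_k a_kE_k=0$ be a nontrivial relation. By (a), no $a_k$ is zero. Rescale so that the $a_k$ are regular at $t=1$ and their values $\bar a_k$ there are not all zero. Then \eqref{eq:first} gives $\sum_k\bar a_kF_{\mu^k}=0$.

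Suppose the three types are equal. Then $\sum_k\bar a_k=0$, and the first-order terms give $\sum_k\bar a_k\mathbf 1_{O_k}=0$. This is impossible, since three distinct $0/1$-vectors are affinely independent. So \emph{three distinct polynomials of the same type are linearly independent}.

Some type, say $\mu^3$, therefore occurs only once. Then $\bar a_3=0$, and consequently $\mu^1=\mu^2=\mu$ and $\bar a_1=-\bar a_2\neq0$. Let $(c,d)$ lie in exactly one of $O_1$ and $O_2$; such a pair exists because $E_1\neq E_2$. The coefficient of $F_{s_{cd}\cdot\mu}$ in $a_1E_1+a_2E_2$ vanishes to order exactly one at $t=1$. In $a_3E_3$, every coefficient other than that of $F_{\mu^3}$ vanishes to order at least two. Hence $s_{cd}\cdot\mu=\mu^3$, and $(c,d)$ is the only pair on which $O_1$ and $O_2$ differ.

In a sorting from the basement of $E_1$ to that of $E_2$, every swap except that of $c$ and $d$ takes place under equal columns. By \eqref{eq:two}, we may therefore write $E_1=E_\alpha^\sigma$ and $E_2=E_{s_i\alpha}^{\sigma s_i}$ with $\{\sigma_i,\sigma_{i+1}\}=\{c,d\}$. The plane spanned by $E_1,E_2$ contains $E_3$, $E_\alpha^{\sigma s_i}$ and $E_{s_i\alpha}^\sigma$, all of type $\mu^3$. The last two are distinct by (a). By the italicized statement, $E_3$ equals one of them.
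\end{proof}

\section{Positivity and the weak order}\label{sec:positive}

In this section $q$ and $t$ are real, with $0\le q\le1$ and $0\le t<1$. Then all $c_{ab}(w)$ are nonnegative. By \eqref{eq:all}, each $E_\alpha^\sigma$ is a nonnegative combination of the $F_\nu$. Let $\supp E_\alpha^\sigma$ be the set of $\nu$ with positive coefficient, which is well defined by Lemma~\ref{lem:independent}.

\begin{lemma}\label{lem:support}
We have $\supp E_\alpha^\sigma\subseteq\sigma\cdot L(\alpha)$, with equality if $q,t>0$.
\end{lemma}

\begin{proof}
This is clear for $\alpha=\lambda$. Otherwise choose $i$ with $\alpha_i>\alpha_{i+1}$. By \eqref{eq:three} and induction, the support is contained in $\sigma s_i\cdot L(s_i\alpha)\cup\sigma\cdot L(s_i\alpha)$. If $q,t>0$, the coefficient in \eqref{eq:three} is positive and equality holds. Now apply \eqref{eq:lifting}.
\end{proof}

Supports are thus translates of Bruhat intervals. The weak order enters through the next lemma, which is a form of a standard property of the Demazure product.

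\begin{lemma}\label{lem:translate}
If $\pi\in\Sn$ and $\alpha\in\pi\cdot L(\beta)\subseteq L(\alpha)$, then $\alpha\geq\beta$.
\end{lemma}

\begin{proof}
We show that for every $\pi$ there is $\zeta\geq\beta$ with $\zeta\in\pi\cdot L(\beta)\subseteq L(\zeta)$. This suffices, because $\alpha$ and $\zeta$ are then both the Bruhat maximum of $\pi\cdot L(\beta)$.

We use induction on $\ell(\pi)$, taking $\zeta=\beta$ for $\pi=\id$. Let $\pi=s_iy$ with $\ell(y)<\ell(\pi)$, so that $k=y^{-1}(i)$ is less than $l=y^{-1}(i+1)$. By induction there is $\eta\in L(\beta)$ such that $\delta=y\cdot\eta$ satisfies $\delta\geq\beta$ and $y\cdot L(\beta)\subseteq L(\delta)$.

If $\delta_i\leq\delta_{i+1}$, take $\zeta=s_i\delta=\pi\cdot\eta$. Then $\zeta\geq\delta$, and $\pi\cdot L(\beta)\subseteq s_i\cdot L(\delta)\subseteq L(\zeta)$ by \eqref{eq:lifting}.

If $\delta_i>\delta_{i+1}$, take $\zeta=\delta$. By \eqref{eq:lifting}, the set $L(\delta)$ is stable under $s_i$, so it contains $\pi\cdot L(\beta)$. Also $\eta_k>\eta_l$, so $s_{kl}\cdot\eta\in L(\beta)$. Hence $\delta=\pi s_{kl}\cdot\eta$ lies in $\pi\cdot L(\beta)$.
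\end{proof}

At $q=0$ the supports can be smaller, and we use triangularity instead. If $\lambda_a<\lambda_b$ and $c_{ab}(w)\neq0$ at $q=0$, then $w_a<w_b$, so $ws_{ab}\cdot\lambda\succ w\cdot\lambda$. Therefore
\begin{equation}\label{eq:triangular}
E_\alpha^\sigma=F_{\sigma\cdot\alpha}+\big(\text{a nonnegative combination of $F_\nu$ with }\nu\succ\sigma\cdot\alpha\big)\qquad\text{at }q=0.
\end{equation}

\begin{lemma}\label{lem:bottom}
Let $q=0$, and suppose $E_\alpha^\sigma=\sum_\theta d_\theta E_\beta^\theta$ with all $d_\theta\geq0$. Then there is $v\in\Sn$ with $v\cdot\lambda=\sigma\cdot\alpha$ and the following property: if $(a,b)\in\Inv(\rho_\beta)$ is not a tie and $c_{ab}(v)\neq0$, then $v_b$ precedes $v_a$ in $\sigma$.
\end{lemma}

\begin{proof}
Let $\mu=\sigma\cdot\alpha$. Choose $\theta=v\rho_\beta$ with $d_\theta>0$ and $\mu\in\supp E_\beta^\theta$. Since $\supp E_\beta^\theta\subseteq\supp E_\alpha^\sigma$, two uses of \eqref{eq:triangular} give $\mu\succeq v\cdot\lambda\succeq\mu$.

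For $(a,b)$ as in the statement, a term with $|J|=1$ in the ASEP expansion of $E_\beta^\theta$ shows that $vs_{ab}\cdot\lambda\in\supp E_\beta^\theta$. So $\sigma^{-1}vs_{ab}\cdot\lambda\preceq\alpha$ by Lemma~\ref{lem:support}. This composition is obtained from $\alpha$ by exchanging the columns over the basement entries $v_a$ and $v_b$. The taller of these, which stands over $v_b$, must therefore be on the left in $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
If $\alpha\geq\beta$, all signs in \eqref{eq:all} with $\rho=\rho_\alpha$ are positive. So (i) implies (ii).

Let $q>0$, and suppose that $E_\alpha^\sigma=\sum_\theta d_\theta E_\beta^\theta$ with $d_\theta\geq0$ for one $\sigma$. By Lemma~\ref{lem:support},
\[
\sigma\cdot L(\alpha)=\bigcup_{d_\theta>0}\theta\cdot L(\beta).
\]
One of the sets on the right contains $\sigma\cdot\alpha$. Lemma~\ref{lem:translate}, with $\pi=\sigma^{-1}\theta$, gives $\alpha\geq\beta$.

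Now let $q=0$ and assume (ii). Apply Lemma~\ref{lem:bottom} with $\sigma=\rho_\alpha$. Then $v\cdot\lambda=\lambda$, so $v$ preserves each maximal block of ranks on which $\lambda$ is constant. If $\lambda_a<\lambda_b$, then $v_a<v_b$, and $c_{ab}(v)>0$ because $t>0$. Thus $(v_a,v_b)\in\Inv(\rho_\alpha)$ whenever $(a,b)\in\Inv(\rho_\beta)$ is not a tie.

Fix such a pair $(a,b)$. By the pigeonhole principle, there is $a'\leq a$ in the block of $a$ with $v_{a'}\geq a$, and there is $b'\geq b$ in the block of $b$ with $v_{b'}\leq b$. Within a block, ranks decrease from left to right. Hence $(a',b')\in\Inv(\rho_\beta)$, so $(v_{a'},v_{b'})\in\Inv(\rho_\alpha)$, and so $(a,b)\in\Inv(\rho_\alpha)$. Ties belong to both inversion sets, and we conclude that $\alpha\geq\beta$.
\end{proof}

\section{Straightening at \texorpdfstring{$t=0$}{t=0}}\label{sec:zero}

\subsection{Paths in the quantum Bruhat graph}

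Draw an edge $w\to ws_{ab}$ with label $(a,b)$ whenever $\cyc_{ab}(w)=0$, and give it the weight $q^{(\lambda_b-\lambda_a)\chi(w_a>w_b)}$. By \eqref{eq:length}, an edge is present exactly when $\ell(ws_{ab})-\ell(w)$ is $1$ or $1-2(b-a)$. So this is the \emph{quantum Bruhat graph}. At $t=0$, the coefficient $c_{ab}(w)$ is the weight of the edge if there is one, and zero otherwise.

For a sequence $\Gamma$ of labels, a \emph{$\Gamma$-path} is a directed path, possibly empty, whose labels form a subsequence of $\Gamma$. Its weight is the product of its edge weights. The label sequences of sortings from $w_0$ to $\id$ are the reflection orders of $\Sn$, so the following result applies to them.

\begin{theorem}[{\cite[Section 6]{BFP99}}]\label{thm:BFP}
Let $\Gamma$ be the label sequence of a sorting from $w_0$ to $\id$. For all $w,v\in\Sn$, there is exactly one $\Gamma$-path from $w$ to $v$.
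\end{theorem}

We must decide when this path uses only a given segment of $\Gamma$.

\begin{lemma}\label{lem:nonempty}
The set $A(w,v)$ is empty if and only if $w=v$.
\end{lemma}

\begin{proof}
If $w=v$, then $H_{w,v}=0$. Otherwise, let $a$ be least with $w_a\neq v_a$. Let $b>a$ be least with $w_b\in(w_a,v_a]$. It exists, and $b\leq w^{-1}(v_a)$, because $w^{-1}(v_a)>a$. Fix $a\leq k<b$. Reading $j$ modulo $n$, we have
\[
H_{w,v}(k,j)-H_{w,v}(k,j-1)=\chi(j\in\{w_1,\dots,w_k\})-\chi(j\in\{v_1,\dots,v_k\}).
\]
If $i\leq k$ and $w_i\in(w_a,v_a]$, then $i<a$ and $w_i=v_i$. So the difference is at most $0$ for $j\in(w_a,v_a]$, and it equals $-1$ at $j=v_a$. Hence $H_{w,v}(k,j)>H_{w,v}(k,v_a)\geq0$ for all $j\in[w_a,v_a)$. This interval contains $[w_a,w_b)$, so $(a,b)\in A(w,v)$.
\end{proof}

\begin{lemma}\label{lem:peel}
Let $a<b$, with $b$ immediately before $a$ in $\rho$. Suppose that $(a,b)\in A(w,v)\subseteq\Inv(\rho)$, and put $w'=ws_{ab}$. Then $w\to w'$ is an edge of weight $q^{D(w,v)-D(w',v)}$, and
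\[
A(w',v)\subseteq\Inv(\rho)\setminus\{(a,b)\}.
\]
\end{lemma}

\begin{proof}
For $c<d$, let $R_{cd}=[c,d)\times[w_c,w_d)$ and $R'_{cd}=[c,d)\times[w'_c,w'_d)$. Write $R=R_{ab}$ and $H=H_{w,v}$.

Suppose $a<c<b$ and $w_c\in(w_a,w_b)$. Then $R_{ac}$ and $R_{cb}$ lie in $R$, so $(a,c)$ and $(c,b)$ lie in $\Inv(\rho)$. This puts $c$ between $b$ and $a$ in $\rho$, a contradiction. Hence $w\to w'$ is an edge.

In each row, $h_{w,v}-h_{w',v}$ differs from the indicator function $\mathbf 1_R$ by a constant. Since $H>0$ on $R$, the array $H-\mathbf 1_R$ is nonnegative and vanishes wherever $H$ does. Therefore
\[
H_{w',v}=H-\mathbf 1_R.
\]
As $n\in[w_a,w_b)$ exactly when $w_a>w_b$, this gives the stated weight.

Let $\gamma\in A(w',v)$. Then $H>0$ on $R'_\gamma\cup R$, so every pair $(c,d)$ with $R_{cd}\subseteq R'_\gamma\cup R$ belongs to $\Inv(\rho)$. We have $\gamma\neq(a,b)$, since $R'_{ab}\cup R$ contains a full row and every row of $H$ has a zero. If $\gamma$ involves neither $a$ nor $b$, then $R_\gamma=R'_\gamma$ and $\gamma\in\Inv(\rho)$. Otherwise $\gamma$ consists of one of $a,b$ and a third index $c$.

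\emph{Case $c<a$.} Here $R'_{cb}=[c,b)\times[w_c,w_a)$ contains $R_{ca}$. The rectangle $R'_{ca}=[c,a)\times[w_c,w_b)$ contains $R_{ca}$ if $w_c\notin(w_a,w_b)$, and otherwise $R'_{ca}\cup R\supseteq R_{cb}$. So one of $(c,a)$, $(c,b)$ lies in $\Inv(\rho)$. Both do, because $a$ and $b$ are adjacent in $\rho$.

\emph{Case $c>b$.} Here $R'_{ac}=[a,c)\times[w_b,w_c)$ contains $R_{bc}$. The rectangle $R'_{bc}=[b,c)\times[w_a,w_c)$ contains $R_{bc}$ if $w_c\notin(w_a,w_b)$, and otherwise $R'_{bc}\cup R\supseteq R_{ac}$. Again one, and hence both, of $(a,c)$, $(b,c)$ lie in $\Inv(\rho)$.

\emph{Case $a<c<b$.} We know that $w_c\notin(w_a,w_b)$. Since $R'_{ac}=[a,c)\times[w_b,w_c)$ and $R'_{cb}=[c,b)\times[w_c,w_a)$, we have $R_\gamma\subseteq R'_\gamma\cup R$ for either choice of $\gamma$.

In all cases, $\gamma\in\Inv(\rho)$.
\end{proof}

\begin{proposition}\label{prop:segment}
Let $\Inv(\rho)\supseteq\Inv(\rho')$, and let $\Gamma'$ be the label sequence of a sorting from $\rho$ to $\rho'$. A $\Gamma'$-path from $w$ to $v$ exists if and only if
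\[
A(w,v)\subseteq\Inv(\rho)\qquad\text{and}\qquad B(w,v)\cap\Inv(\rho')=\varnothing.
\]
It is then unique and has weight $q^{D(w,v)}$.
\end{proposition}

\begin{proof}
Extend the sorting to a sorting $w_0=\rho^0,\dots,\rho^N=\id$ with labels $\Gamma=(\gamma_1,\dots,\gamma_N)$. Let $p_i(w,v)$ count the $(\gamma_{i+1},\dots,\gamma_N)$-paths from $w$ to $v$, and put $e_i(w,v)=\chi(A(w,v)\subseteq\Inv(\rho^i))$. We first show that $p_i=e_i$ for all $i$.

Let $w'=ws_{\gamma_i}$ and $\kappa=\chi(w\to w'\text{ is an edge})$. Then
\begin{equation}\label{eq:pe}
\begin{aligned}
p_{i-1}(w,v)&=p_i(w,v)+\kappa\,p_i(w',v),\\
e_{i-1}(w,v)&\leq e_i(w,v)+\kappa\,e_i(w',v).
\end{aligned}
\end{equation}
For the inequality, suppose $e_{i-1}(w,v)=1$. If $\gamma_i\notin A(w,v)$, then $e_i(w,v)=1$. Otherwise Lemma~\ref{lem:peel} gives $\kappa=e_i(w',v)=1$.

By Lemma~\ref{lem:nonempty}, $e_N=p_N$. Descending induction using the same two cases shows that, whenever $e_i(w,v)=1$, some path counted by $p_i(w,v)$ has weight $q^{D(w,v)}$. In particular $p_i-e_i\geq0$. Subtracting in \eqref{eq:pe} now gives $p_{i-1}-e_{i-1}\geq p_i-e_i$. But $p_0=1=e_0$ by Theorem~\ref{thm:BFP}. Hence $p_i=e_i$ for all $i$. Thus the unique $\Gamma$-path from $w$ to $v$ has weight $q^{D(w,v)}$, and it avoids the labels $\gamma_1,\dots,\gamma_i$ exactly when $A(w,v)\subseteq\Inv(\rho^i)$.

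For the other end of the path, write $w^*=w_0w$. The map $w\mapsto w^*$ reverses the cyclic order of values, so it reverses edges and preserves labels. It takes our path to the unique $(\gamma_N,\dots,\gamma_1)$-path from $v^*$ to $w^*$. These are the labels of the sorting $\rev(\rho^N),\dots,\rev(\rho^0)$ from $w_0$ to $\id$. By what we have proved, the path avoids $\gamma_{j+1},\dots,\gamma_N$ exactly when $A(v^*,w^*)\subseteq\Inv(\rev(\rho^j))$. The latter set is the complement of $\Inv(\rho^j)$.

Finally, $H_{v^*,w^*}(k,r)=H_{w,v}(k,n-r)$, with the second argument read modulo $n$, and $r\mapsto n-r$ maps $[v_a^*,v_b^*)$ onto $[v_b,v_a)$. So $A(v^*,w^*)=B(w,v)$. Taking $\rho^i=\rho$ and $\rho^j=\rho'$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
At $t=0$, the right side of \eqref{eq:all} with $\rho=\rho_\alpha$ is a weighted sum over $(\gamma_1,\dots,\gamma_m)$-paths starting at $w$. Proposition~\ref{prop:segment} turns it into \eqref{eq:zero}.

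We claim that the terms of \eqref{eq:zero} have distinct types. Suppose $v$ and $v'$ both occur and $v\cdot\lambda=v'\cdot\lambda$. Row $k$ of $H_{v,v'}$ vanishes whenever $\lambda_k<\lambda_{k+1}$. So $A(v,v')$ consists of ties and lies in $\Inv(\rho_\beta)$. Take a sorting from $w_0$ to $\id$ through $\rho_\alpha$ and $\rho_\beta$, with labels $\Gamma$. By Proposition~\ref{prop:segment}, the $\Gamma$-path from $v$ to $v'$ uses only labels that come after $\rho_\beta$. The $\Gamma$-paths from $w$ to $v$ and from $w$ to $v'$ use only labels that come before $\rho_\beta$. The concatenation from $w$ through $v$ to $v'$ is then a $\Gamma$-path, and uniqueness forces its second part to be empty. Hence $v=v'$.

By \eqref{eq:triangular}, polynomials of distinct types are independent at $q=t=0$. They are therefore independent over $\QQ(q)$ at $t=0$.

For the last assertion, note that $D(w,v)$ depends on $v$ only through $v\cdot\lambda$. By \eqref{eq:zero} with target shape $\lambda$, and by the claim, the coefficient of $F_{v\cdot\lambda}$ in $E_\alpha^{w\rho_\alpha}$ at $t=0$ is $0$ or $q^{D(w,v)}$. Its coefficient in $E_\beta^{v\rho_\beta}$ is $1$, and its coefficient in every $E_\beta^\theta$ lies in $\NN[q]$. Comparing coefficients gives $d_v\in\{0,q^{D(w,v)}\}$.
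\end{proof}

\begin{example}
Let $\alpha=210$, $\beta=102$ and $w=312$. The only condition on $v$ is $(1,2)\notin B(w,v)$, which says that the first row of $H_{w,v}$ has a zero in $[v_2,v_1)$. This holds for $v=312,321,123$, with $D(w,v)=0,0,2$. Hence, at $t=0$,
\[
E_{210}^{213}=E_{102}^{132}+E_{102}^{231}+q^2E_{102}^{213}.
\]
\end{example}

\begin{remark}
The inverse expansion is also free of cancellation. If $\alpha\leq\beta$, a sorting from $\rho_\alpha$ to $\rho_\beta$ has the same labels as one from $\rev(\rho_\alpha)$ to $\rev(\rho_\beta)$. So \eqref{eq:all} and Proposition~\ref{prop:segment} give, at $t=0$,
\[
\prod_k\big(1-q^{\lambda_{k+1}-\lambda_k}\big)\,E_\alpha^{w\rho_\alpha}
=\sum_{\substack{v:\ A(w,v)\cap\Inv(\rho_\alpha)=\varnothing\\ B(w,v)\subseteq\Inv(\rho_\beta)}}\sgn(wv)\,q^{D(w,v)}E_\beta^{v\rho_\beta},
\]
where the product is over all $k$ with $(k,k+1)\in\Inv(\rho_\beta)\setminus\Inv(\rho_\alpha)$.
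\end{remark}

\subsection{The range of positivity}

For the rest of the paper, $t=0$. Write $\alpha\rightsquigarrow\beta$ if every $E_\alpha^\sigma$ is a $\NN[q]$-linear combination of $\{E_\beta^\theta\}_\theta$. This relation is transitive, and it contains the weak order by Theorem~\ref{thm:zero}. It does not contain the Bruhat order.

\begin{example}\label{ex:counter}
We have $120\succ021$. Lemma~\ref{lem:rank} gives $E_{120}^{231}=F_{012}+F_{102}$, and
\begin{align*}
E_{021}^{132}&=F_{012}+F_{021},& E_{021}^{231}&=F_{102}+F_{201},& E_{021}^{321}&=F_{120}+F_{210},\\
E_{021}^{123}&=qF_{012}+F_{021},& E_{021}^{213}&=qF_{102}+F_{201},& E_{021}^{312}&=qF_{120}+F_{210}.
\end{align*}
These six polynomials are linearly independent, and the unique expansion is
\[
E_{120}^{231}=\frac{1}{1-q}\big(E_{021}^{132}-E_{021}^{123}+E_{021}^{231}-E_{021}^{213}\big).
\]
\end{example}

For integers $r<s$, let $m_{rs}(\alpha)$ be the largest number of disjoint pairs of positions $i<j$ with $\alpha_i=r$ and $\alpha_j=s$.

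\begin{proposition}\label{prop:range}
If $\alpha\rightsquigarrow\beta$, then $m_{rs}(\alpha)\leq m_{rs}(\beta)$ for all $r<s$. The converse holds if the parts of $\lambda$ are distinct, in which case the inequalities say that $\alpha\geq\beta$. It also holds if the parts take only two values.
\end{proposition}

\begin{proof}
Choose $m_{rs}(\alpha)$ disjoint pairs, and a basement $\sigma$ with $2k-1,2k$ under the $k$th pair, in this order. Set $q=0$, let $v$ be given by Lemma~\ref{lem:bottom}, and put $\theta=v\rho_\beta$. The columns of $\beta$ over the entries $2k-1$ and $2k$ of $\theta$ have heights $r$ and $s$. Let $a<b$ be their ranks. Since $v_b=v_a+1$, we have $c_{ab}(v)=1$. As $2k-1$ precedes $2k$ in $\sigma$, the lemma gives $(a,b)\notin\Inv(\rho_\beta)$. So $2k-1$ precedes $2k$ in $\theta$ for each $k$, and $m_{rs}(\beta)\geq m_{rs}(\alpha)$.

For distinct parts, the inequalities say that $\Inv(\rho_\alpha)\supseteq\Inv(\rho_\beta)$, and Theorem~\ref{thm:zero} applies.

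Suppose the parts take two values $r<s$. Let $\eta'$ arise from $\eta$ by replacing three consecutive parts $rrs$ by $rsr$, or $rss$ by $srs$. Then $\eta'\geq\eta$. We claim that also $\eta\rightsquigarrow\eta'$. Let $a<b$ be the ranks of the two exchanged columns, and let $c$ be the rank of the third. Then $c=a+1$ for the first move and $c=b-1$ for the second, so $a<c<b$. By \eqref{eq:two}, exchanging the basement entries under the two equal columns does not change $E_\eta^{w\rho_\eta}$. It reverses the cyclic order of $w_a,w_c,w_b$, so we may assume $w_c\in(w_a,w_b)$. Then $c_{ab}(w)=0$ at $t=0$, and Lemma~\ref{lem:rank} gives $E_\eta^{w\rho_\eta}=E_{\eta'}^{w\rho_{\eta'}}$. This proves the claim. By the first paragraph, the moves preserve $m_{rs}$.

Each move goes up in the weak order, so repeated moves lead to a word with no factor $rrs$ or $rss$. If $r$ and $s$ occur $k$ and $l$ times, these words are $\zeta^{(m)}=s^{l-m}(rs)^mr^{k-m}$, and $m_{rs}(\zeta^{(m)})=m$. Since $s(rs)^mr=(sr)^{m+1}\geq(rs)^{m+1}$, we have $\zeta^{(m)}\geq\zeta^{(m+1)}$. Thus $m_{rs}(\alpha)\leq m_{rs}(\beta)$ implies
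$\alpha\rightsquigarrow\zeta^{(m_{rs}(\alpha))}\rightsquigarrow\zeta^{(m_{rs}(\beta))}\rightsquigarrow\beta$.
\end{proof}

The inequalities are not sufficient for all compositions. They hold with equality for $\alpha=0112$ and $\beta=1021$. However, if $\alpha\rightsquigarrow\beta$, then the first paragraph of the proof, applied to $\sigma=1243$, would put $1,2,3$ in this order in $\theta$. This would make $012$ a subsequence of $\beta$, which it is not.

\begin{question}
Which pairs satisfy $\alpha\rightsquigarrow\beta$ when $\lambda$ has a repeated part and at least three different values?
\end{question}

\end{document}
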